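\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\EN}{\overline{\mathbb N}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\overline{x}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\supp}{\mathrm{supp}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{asmp}[thm]{Assumption}

\title{A Short Proof of the Convergence of Brownian Motions on RCD Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Suzuki's theorem that pointed measured Gromov convergence of
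RCD$(K,\infty)$ spaces is equivalent to weak convergence of their Brownian motions.
Tightness follows from the symmetry of the heat kernel and its Poincar\'e inequality, with no
stochastic calculus and no localization. We determine the normalization of the measures that
the theorem requires, and we extend it to arbitrary initial laws.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Our purpose is to pass by elementary means from the convergence of RCD$(K,\infty)$ spaces to
the convergence of their Brownian motions.

Think of Riemannian manifolds with Ricci curvature at least $K$ that converge to a singular
space. By Gigli--Mondino--Savar\'e \cite{GMS15}, the heat flows converge. This describes a
Brownian particle at one fixed time. Suzuki \cite{S19} proved that the entire trajectory
converges in law. The spaces may be infinite-dimensional, so Gaussian heat kernel bounds are
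not available, and he obtained tightness from the stochastic calculus of Dirichlet forms. This
suggests a question.
\begin{enumerate}
\item[(Q)] Can the convergence of the trajectories be read off from the heat kernel alone?
\end{enumerate}
It can, for the following reason. Start the process from the reference measure and condition
on its position $x$ at time $t/2$. By reversibility, its positions at times $0$ and $t$ are
then two independent samples of one measure, the heat kernel $p_{t/2}(x,\cdot)$. This measure
satisfies a Poincar\'e inequality with constant of order $t$. So the increment of a Lipschitz
function has fourth moment $O(t^2)$, and Kolmogorov's criterion applies. The computation is the
same for finite and infinite reference measures.

\subsection{Main Results}
A \emph{pointed metric measure (p.m.m.) space} $(X,d,m,\x)$ consists of a complete separable
metric space, a nonzero Borel measure that is finite on bounded sets, and a point
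$\x\in\supp[m]$. Only the support plays a role below, so we always take $X=\supp[m]$.

\begin{asmp}\label{asmp}
$K\in\R$ is fixed, and $\mathcal X_n=(X_n,d_n,m_n,\x_n)$ is an RCD$(K,\infty)$ p.m.m.\ space
for every $n\in\EN:=\N\cup\{\infty\}$.
\end{asmp}

We use the initial laws of \cite{S19}. Put $w_n(r)=1$ if $m_n(X_n)<\infty$, and
$w_n(r)=e^{-{\sf C}r^2}$ otherwise. Define
\begin{equation}\label{eq:weight}
z_n=\int w_n(d_n(\x_n,\cdot))\,dm_n,\qquad
\rho_n=\frac{w_n(d_n(\x_n,\cdot))}{z_n},\qquad \m_n=\rho_nm_n .
\end{equation}
Here ${\sf C}>0$ is any constant that makes all $z_n$ finite; one exists by
\cite[Theorem 4.24]{St06}. The law of Brownian motion on $\mathcal X_n$ with initial law $\nu$
is denoted by $\PP_n^\nu$.

Multiplying $m_n$ by a constant changes neither $\m_n$ nor the Brownian motion. Hence a
normalization is needed:
\begin{enumerate}
\item[\bf(N)] $z_n\to z_\infty$ and, unless $X_\infty$ is a single point, $w_n=w_\infty$ for
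all large $n$.
\end{enumerate}
A \emph{realization} is a family of isometric embeddings $\iota_n:X_n\to X$, $n\in\EN$, into a
complete separable metric space $(X,d)$, with $\iota_n(\x_n)\to\iota_\infty(\x_\infty)$. In a
realization we regard each $X_n$ as a subset of $X$. The main theorem is
\cite[Theorem 1.2]{S19}, with its normalization made explicit.

\begin{thm}\label{thm:main}
Under Assumption \ref{asmp} and {\bf(N)}, the following are equivalent.
\begin{itemize}
\item[\bf(i)] {\bf(Convergence of the Spaces)}\\
$\mathcal X_n\to\mathcal X_\infty$ in the pointed measured Gromov (pmG) sense.
\item[\bf(ii)] {\bf(Convergence of the Brownian Motions)}\\
In some realization, $\PP_n^{\m_n}\to\PP_\infty^{\m_\infty}$ weakly in
$\mathcal P(C([0,\infty);X))$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:N}
Condition {\bf(N)} is not displayed in \cite{S19}, but it costs no generality.
\begin{enumerate}
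\item[(a)] Without {\bf(N)} both implications are false (Examples \ref{ex:scale} and
\ref{ex:escape}). It is used tacitly in \cite[Section 5]{S19}, where the convergence of $m_n$
is identified with that of $\m_n$.
\item[(b)] Whenever (i) and (ii) both hold, so does {\bf(N)} (Proposition \ref{prop:N}). Thus
the theorem covers every sequence for which one of the two statements holds and the other can
correctly be concluded.
\item[(c)] For probability measures {\bf(N)} is automatic. If all masses are infinite and, as
in \cite{S19}, $m_n(B_r(\x_n))\le c_1e^{c_2r^2}$ for all $n,r$ with $c_2<{\sf C}$, then the
integrals $z_n$ have uniformly small tails. In that case (i) implies {\bf(N)}, and hence (ii).
\end{enumerate}
\end{rem}

Next we let the Brownian motions start at points. For $\e\ge0$ consider:
\begin{itemize}
\item[\bf(iii)$_{\ge\e}$] {\bf(Convergence from the Base Points)}\\
In some realization, $\PP_n^{\x_n}\to\PP_\infty^{\x_\infty}$ weakly in
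$\mathcal P(C([\e,\infty);X))$.
\end{itemize}

\begin{thm}\label{thm:any}
Under Assumption \ref{asmp}, fix a realization in which $m_n\to m_\infty$. If
$\nu_n\in\mathcal P(X_n)$, $n\in\EN$, and $\nu_n\to\nu_\infty$ weakly, then
$\PP_n^{\nu_n}\to\PP_\infty^{\nu_\infty}$ weakly in $\mathcal P(C([0,\infty);X))$. In
particular, {\rm(i)} implies {\rm(iii)}$_{\ge\e}$ for every $\e\ge0$.
\end{thm}

\begin{rem}
In \cite[Theorem 1.4]{S19}, statement (iii)$_{\ge\e}$ is obtained for $\e>0$, assuming either
$m_n(X_n)=1$ or a uniform local bound on the heat kernel densities. The case $\e=0$ is obtained
in \cite[Theorem 1.7]{S19} for RCD$^*(K,N)$ spaces of uniformly bounded diameter. Theorem
\ref{thm:any} needs none of these hypotheses, and it does not need {\bf(N)}.
\end{rem}

In the converse direction, the Brownian motions determine the measures up to the unavoidable
constants.

\begin{thm}\label{thm:conv}
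Under Assumption \ref{asmp}, fix a realization, $\e\ge0$ and $\nu_n\in\mathcal P(X_n)$,
$n\in\EN$. If $\PP_n^{\nu_n}\to\PP_\infty^{\nu_\infty}$ weakly in
$\mathcal P(C([\e,\infty);X))$, then $c_nm_n\to m_\infty$ for some constants $c_n>0$.
\end{thm}

The last statement recovers \cite[Theorems 1.6 and 1.7]{S19} without the heat kernel bound
assumed in the first of them. By Example \ref{ex:scale}, those results also need the total
masses to converge.

\begin{thm}\label{thm:all}
Under Assumption \ref{asmp}, let $m_n(X_n)\to m_\infty(X_\infty)<\infty$. Suppose that $K>0$ or
that $\sup_n{\rm diam}(X_n)<\infty$. Then for each $\e\ge0$ the statements {\rm(i)}, {\rm(ii)}
and {\rm(iii)}$_{\ge\e}$ are equivalent. For RCD$^*(K,N)$ spaces with $1<N<\infty$ fixed and
uniformly bounded diameters, $X$ can be taken compact.
\end{thm}

\subsection{Historical Remarks}
\begin{rem}
The earlier proofs, and the ideas we borrow, are as follows.
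\begin{description}
\item[(i)] Ambrosio--Savar\'e--Zambotti \cite{ASZ09} treated log-concave measures on a Hilbert
space. Suzuki proved Theorem \ref{thm:main} for probability measures in \cite{S16} and in
general in \cite{S19}; see \cite{S17} for non-symmetric diffusions. In \cite{S16,S19}
tightness rests on the Lyons--Zheng decomposition \cite{LZ88} and on writing its martingales as
time-changed Brownian motions. The general case also uses auxiliary diffusions on closed balls
and an exit estimate. Lemma \ref{lem:four} replaces all of these.

\item[(ii)] Like Suzuki, we take the stability of the heat flow from \cite{GMS15}. It is our
only input about varying spaces, and it says nothing about sample paths. The induction in
Lemma \ref{lem:fdd} follows the pattern of \cite[Lemma 5.1]{S19}. Working with continuous
convergence removes the need to extend the semigroups to $X$ and to extract subsequences.

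\item[(iii)] Fourth moment bounds are a familiar route to tightness of symmetric diffusions.
They are usually derived from the Lyons--Zheng decomposition and the Burkholder--Davis--Gundy
inequality; see \cite{GW24} and the discussion in \cite{T26}. The ingredients of our derivation
are classical: the Poincar\'e inequality for the heat kernel \cite[Section 4.7]{BGL14}, and the
passage from a Poincar\'e inequality to higher moments \cite{AS94}. We do not know an earlier
tightness proof that combines them by conditioning at the midpoint.

\item[(iv)] The reduction to real-valued processes is known from \cite[Corollary 3.9.2]{EK86},
which Suzuki uses. Its formulation through a homeomorphism, as in Lemma \ref{lem:emb}, follows
\cite{BK93,BK10}.

\item[(v)] Lemma \ref{lem:start} is a weak, dual form of Sturm's pathwise coupling \cite{St15}.
That paper also discusses Brownian motion with an arbitrary initial law. Theorem \ref{thm:conv}
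uses Wang's Harnack inequality \cite{W97}, proved for RCD spaces by Li \cite{L16}.
\end{description}
\end{rem}

\subsection{Organization of the Paper}
Sections \ref{sec:pre} and \ref{sec:BM} state the known results that we use. Section
\ref{sec:ex} shows that {\bf(N)} is necessary. Section \ref{sec:main} contains the whole proof
of Theorem \ref{thm:main} and does not depend on the later sections. Sections \ref{sec:any},
\ref{sec:conv} and \ref{sec:all} prove Theorems \ref{thm:any}, \ref{thm:conv} and
\ref{thm:all}.

\section{Notation \& Preliminary Results}\label{sec:pre}
\subsection{Notation}
Open balls are written $B_r(x)$. For the spaces $C$ and $\Lip$ of continuous and Lipschitz
functions, the subscript $b$ means bounded, and $bs$ means bounded with bounded support. The
slope of $f$ is $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, taken to be $0$ at isolated
points. We write $\mathcal P(X)$ for the Borel probability measures, $W_p$ for the
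$L^p$-Wasserstein distance, and $\mu(f)=\int f\,d\mu$. The path space $\Omega=C([0,\infty);X)$
carries the topology of locally uniform convergence.

We use Kolmogorov's tightness criterion in the following form \cite[Problem 2.4.11]{KS91}.
Uniformly bounded continuous real processes $\xi^n$ are tight in $C([0,\infty);\R)$ if, for each
$T$, there is $C_T$ with $\EE|\xi^n_t-\xi^n_s|^4\le C_T|t-s|^2$ for all $n$ and all $s,t\le T$.

\subsection{Pointed Measured Gromov Convergence}
In a realization, $m_n\to m_\infty$ means that $m_n(f)\to m_\infty(f)$ for all $f\in C_{bs}(X)$.
If all the measures are probabilities, this is the same as weak convergence.

\begin{defn}[\cite{GMS15}]
$\mathcal X_n\to\mathcal X_\infty$ in the \emph{pmG sense} if $m_n\to m_\infty$ in some
realization.
\end{defn}

Given a realization, we say that Borel functions $u_n:X_n\to\R$ converge \emph{continuously} to
$u_\infty$ if they are uniformly bounded and $u_n(x_n)\to u_\infty(x)$ whenever
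$X_n\ni x_n\to x\in X_\infty$. The next lemma is standard.

\begin{lem}\label{lem:cc}
Let $\mu_n$ be a measure carried by $X_n$ and finite on bounded sets, for $n\in\EN$.
\begin{enumerate}
\item[\rm(a)] If the $\mu_n$ are finite and converge weakly to $\mu_\infty$, and
$u_n\to u_\infty$ continuously, then $\mu_n(u_n)\to\mu_\infty(u_\infty)$.
\item[\rm(b)] Let $\mu_n\to\mu_\infty$ and $\supp[\mu_\infty]=X_\infty$. Let the $u_n$,
$n\in\EN$, be uniformly bounded with a common modulus of continuity $\theta$. If
$\mu_n(\phi u_n)\to\mu_\infty(\phi u_\infty)$ for all $\phi=(r-d(x,\cdot))^+$ with
$x\in X_\infty$ and $r>0$, then $u_n\to u_\infty$ continuously.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The case $\mu_\infty=0$ is trivial. Otherwise normalize the measures. By Skorokhod's theorem
they are the laws of random points $\xi_n\to\xi_\infty$ a.s. Apply dominated convergence to
$u_n(\xi_n)$.

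(b) Let $x_n\to x$. The averages $\mu_n(\phi u_n)/\mu_n(\phi)$ converge to
$\mu_\infty(\phi u_\infty)/\mu_\infty(\phi)$. For large $n$ the $n$-th average is within
$\theta(2r)$ of $u_n(x_n)$, and the limit is within $\theta(2r)$ of $u_\infty(x)$. Let $r\to0$.
\end{proof}

\subsection{RCD Spaces}
A space $(Y,d,m)$ is RCD$(K,\infty)$ if the entropy relative to $m$ is $K$-convex along
$W_2$-geodesics in the sense of Lott--Sturm--Villani, and the Cheeger energy
$\frac12\int\Gamma(f)\,dm$ is a quadratic form \cite{AGS14,AGMR15}. Here $\Gamma(f)$ is the
square of the minimal weak upper gradient, and $\Gamma(f)\le|\nabla f|^2$ a.e.\ for
$f\in\Lip_{bs}(Y)$.

Let $p_t(x,\cdot)\in\mathcal P(Y)$ be the heat flow started at $\delta_x$. It is a Markov
transition function, and $P_tf(x)=\int f(y)\,p_t(x,dy)$ is a version of the semigroup of the
Dirichlet form $\int\Gamma(f)\,dm$. It does not change when $m$ is multiplied by a constant. We
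add an index $n$ for the objects on $\mathcal X_n$.

\begin{thm}[{\cite[Theorem 7.7]{GMS15}}, for Dirac masses]\label{thm:GMS}
Under Assumption \ref{asmp}, let $m_n\to m_\infty$ in a realization. If
$X_n\ni x_n\to x\in X_\infty$ and $t>0$, then $p^n_t(x_n,\cdot)\to p^\infty_t(x,\cdot)$ in
$W_2$, and in particular weakly.
\end{thm}

This is the result quoted as Theorem 2.5 in \cite{S19}. For Theorem \ref{thm:main} we need only
the weak convergence. That part also follows from the $L^2$-stability of the semigroups
\cite[Theorem 6.11]{GMS15}, on which Suzuki's proof is based: apply Lemma \ref{lem:cc}(b) to
$P^n_tf$ with $f\in\Lip_{bs}(X)$, using (P2) below.

\section{Brownian Motion on RCD Spaces}\label{sec:BM}
Let $(Y,d,m)$ be an RCD$(K,\infty)$ space and $t>0$. The first three properties below are in
\cite[Section 6]{AGS14} and \cite[Section 7]{AGMR15}; see also \cite{AGS15}. The fourth is
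\cite[Theorem 3.1]{L16} with $p=2$.
\begin{description}
\item[(P1)] The measure $m(dx)\,p_t(x,dy)$ is symmetric. In particular $m$ is invariant.
\item[(P2)] $W_1(p_t(x,\cdot),p_t(y,\cdot))\le W_2(p_t(x,\cdot),p_t(y,\cdot))\le e^{-Kt}d(x,y)$.
Hence $P_t$ multiplies Lipschitz constants by at most $e^{-Kt}$.
\item[(P3)] $\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$ a.e.\ for $f$ of finite energy, and $P_t$
maps bounded Borel functions to continuous functions.
\item[(P4)] There is $\kappa=\kappa(K,t)>0$ such that
$(P_tf(x))^2\le e^{\kappa d(x,y)^2}P_tf(y)$ for all $x,y$ and all Borel $f:Y\to[0,1]$.
\end{description}
Property (P3) gives the classical Poincar\'e inequality for the heat kernel:
\begin{equation}\label{eq:poin}
P_t(f^2)-(P_tf)^2\le 2te^{2|K|t}\,P_t(|\nabla f|^2)\quad\text{on $Y$, for }f\in\Lip_{bs}(Y).
\end{equation}
Indeed, for $0\le\phi\in L^1\cap L^\infty(m)$ and $0<s<t$,
\[
\frac{d}{ds}\int P_s\phi\,(P_{t-s}f)^2dm=2\int P_s\phi\;\Gamma(P_{t-s}f)\,dm
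\le2e^{2|K|t}\int\phi\,P_t(|\nabla f|^2)\,dm .
\]
Integrating in $s$ gives \eqref{eq:poin} a.e., and both of its sides are continuous.

\emph{Brownian motion} started at $x$ is the law $\PP^x$ on $C([0,\infty);Y)$ of the Markov
process with transition function $p_t$. (The convention with $p_{t/2}$ only rescales time.) It
exists for $m$-a.e.\ $x$ by \cite[Theorem 6.8]{AGS14} and \cite[Theorem 7.5]{AGMR15}. So
$\PP^\nu=\int\PP^x\,\nu(dx)$ is defined for $\nu\ll m$, which is enough for Theorem
\ref{thm:main}. Lemma \ref{lem:start} shows that $\PP^x$ exists for every $x$.

\section{Examples}\label{sec:ex}
The two examples below satisfy Assumption \ref{asmp} with $K=0$, but not {\bf(N)}.

\begin{exa}{\bf(Rescaled Measures)}\label{ex:scale}
Let every $X_n$ be the unit circle with the same base point. Let $m_\infty$ be arc length and
$m_n=2m_\infty$ for $n\in\N$. All the Brownian motions coincide, so (ii) and (iii)$_{\ge0}$
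hold. The diameters are bounded and $m_n(X_n)\not\to m_\infty(X_\infty)$, so (i) fails.
\end{exa}

\begin{exa}{\bf(Intervals $\to$ Line)}\label{ex:escape}
Let $X_n=[-n,n]$ for $n\ge1$ and $X_\infty=\R$, with Lebesgue measure and base point $0$. Then
(i) holds. But $\m_n(B_R(\x_n))\to0$ for every $R$, so the initial laws converge in no
realization, and (ii) fails.
\end{exa}

\begin{prop}\label{prop:N}
If {\rm(i)} and {\rm(ii)} both hold, then {\bf(N)} holds.
\end{prop}
\begin{proof}
Let $\alpha_n$ be the image of $m_n$ under $d_n(\x_n,\cdot)$. It does not depend on a
realization. By (i), $\alpha_n\to\alpha_\infty$ vaguely on $[0,\infty)$. By (ii) at time $0$,
$w_n\alpha_n/z_n\to w_\infty\alpha_\infty/z_\infty$. Split $\N$ according to the two possible
weights. Along an infinite part, with weight $w$, comparison of the two limits shows that
$z_n\to z\in(0,\infty)$ and that $w/z=w_\infty/z_\infty$ on $\supp[\alpha_\infty]$. At $r=0$
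this gives $z=z_\infty$. If $X_\infty$ is not a point, the support also contains some $r>0$,
and this gives $w=w_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
By \eqref{eq:weight} and {\bf(N)}, in any realization we have
\begin{equation}\label{eq:rho}
\rho_n\to\rho_\infty\quad\text{and}\quad f/\rho_n\to f/\rho_\infty\quad
\text{continuously, for }f\in C_{bs}(X).
\end{equation}

\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(i)}]
Evaluation at time $0$ gives $\m_n\to\m_\infty$ weakly. By \eqref{eq:rho} and Lemma
\ref{lem:cc}(a), $m_n(f)=\m_n(f/\rho_n)\to m_\infty(f)$ for $f\in C_{bs}(X)$.
\end{proof}

For the other implication, fix a realization in which $m_n\to m_\infty$. We treat all initial
laws $\nu_n\in\mathcal P(X_n)$ such that, for some $M<\infty$,
\begin{equation}\label{eq:dom}
\nu_n\to\nu_\infty\ \text{weakly}\qquad\text{and}\qquad \nu_n\le Mm_n\ \text{ for all }n\in\EN.
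\end{equation}

\begin{lem}[\bf Finite-Dimensional Distributions]\label{lem:fdd}
For $0=t_0<\dots<t_k$ and $f_0,\dots,f_k\in C_b(X)$,
\[
\EE_n^{\nu_n}\Bigl[\prod_{i=0}^kf_i(\omega_{t_i})\Bigr]\to
\EE_\infty^{\nu_\infty}\Bigl[\prod_{i=0}^kf_i(\omega_{t_i})\Bigr].
\]
\end{lem}
\begin{proof}
If $u_n\to u_\infty$ continuously, then $P^n_tu_n\to P^\infty_tu_\infty$ continuously, by
Theorem \ref{thm:GMS} and Lemma \ref{lem:cc}(a). Multiplication by a function in $C_b(X)$ also
preserves continuous convergence. Hence the functions
\begin{equation}\label{eq:iter}
f_0\,P^n_{t_1}\bigl(f_1\,P^n_{t_2-t_1}(\cdots P^n_{t_k-t_{k-1}}f_k)\bigr)
\end{equation}
converge continuously. Integrate them against $\nu_n$ and use Lemma \ref{lem:cc}(a) again.
\end{proof}

\begin{lem}[\bf Fourth Moment]\label{lem:four}
Let $(Y,d,m)$ be RCD$(K,\infty)$, and let $f$ be $1$-Lipschitz with bounded support. For $t>0$,
\[
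\iint(f(y)-f(z))^4\,p_t(y,dz)\,m(dy)\le42\,t^2e^{2|K|t}\,m(\supp f).
\]
\end{lem}
\begin{proof}
Put $\mu_x=p_{t/2}(x,\cdot)$ and $c=te^{|K|t}$. By (P1) and the semigroup property,
\begin{equation}\label{eq:mid}
m(dy)\,p_t(y,dz)=\int\mu_x(dy)\,\mu_x(dz)\,m(dx).
\end{equation}
Fix $x$. Set $a=\mu_x(f)$, $g=f-a$, $A=\mu_x(g^4)$ and $G=\mu_x(|\nabla f|^4)$. Apply
\eqref{eq:poin} at time $t/2$ to $f$, and to $f^2-2af=g^2-a^2$, whose slope is $2|g||\nabla f|$.
With the Cauchy--Schwarz inequality this gives
\[
\mu_x(g^2)\le c\sqrt G,\qquad A-\mu_x(g^2)^2\le4c\sqrt{AG}\le\tfrac12A+8c^2G .
\]
Hence $A\le18c^2G$. Since $\mu_x(g)=0$,
\[
\iint(f(y)-f(z))^4\,\mu_x(dy)\,\mu_x(dz)=2A+6\mu_x(g^2)^2\le42\,c^2\mu_x(|\nabla f|^4).
\]
Integrate against $m(dx)$. By \eqref{eq:mid} the left side becomes the required integral. By
invariance the right side becomes $42c^2m(|\nabla f|^4)\le42c^2m(\supp f)$.
\end{proof}

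Choose a dense sequence $(a_j)$ in $X$ and put $f_j=(1-d(a_j,\cdot))^+$. Define
\[
\Psi:\Omega\to E:=C([0,\infty);\R)^{\N},\qquad\Psi(\omega)=(f_j\circ\omega)_{j\in\N}.
\]

\begin{lem}\label{lem:emb}
$\Psi$ is a homeomorphism onto its image.
\end{lem}
\begin{proof}
It is continuous because each $f_j$ is Lipschitz. Conversely, let
$\Psi(\omega^k)\to\Psi(\omega)$, and fix $T>0$ and $\delta<1/2$. Cover the compact set
$\omega([0,T])$ by finitely many balls $B_\delta(a_j)$. For large $k$ we have
$|f_j(\omega^k_t)-f_j(\omega_t)|<\delta$ for these $j$ and all $t\le T$. If
$\omega_t\in B_\delta(a_j)$, then $f_j(\omega^k_t)>1-2\delta$, so $d(\omega^k_t,a_j)<2\delta$ and
$d(\omega^k_t,\omega_t)<3\delta$. Thus $\omega^k\to\omega$. Taking $\omega^k$ independent of $k$
also proves injectivity.
\end{proof}

\begin{prop}\label{prop:dom}
Under \eqref{eq:dom}, $\PP_n^{\nu_n}\to\PP_\infty^{\nu_\infty}$ weakly in $\mathcal P(\Omega)$.
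\end{prop}
\begin{proof}
By invariance, the law of $(\omega_s,\omega_{s+t})$ under $\PP_n^{\nu_n}$ is at most
$Mm_n(dy)\,p^n_t(y,dz)$. So Lemma \ref{lem:four} gives
\[
\EE_n^{\nu_n}|f_j(\omega_{s+t})-f_j(\omega_s)|^4\le42M\,t^2e^{2|K|t}\,\sup_nm_n(\supp f_j).
\]
The supremum is finite because $m_n\to m_\infty$. By Kolmogorov's criterion each coordinate of
$\Psi$ has tight laws, so the measures $\Psi_\#\PP_n^{\nu_n}$ are tight in the countable product
$E$. By Lemma \ref{lem:fdd}, their only limit point is $\Psi_\#\PP_\infty^{\nu_\infty}$. Hence
they converge to it.

By Lemma \ref{lem:emb}, every open $U\subset\Omega$ is of the form $\Psi^{-1}(V)$ with
$V\subset E$ open. Therefore $\liminf_n\PP_n^{\nu_n}(U)\ge\PP_\infty^{\nu_\infty}(U)$, and the
portmanteau theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(ii)}]
For $0\le f\in C_{bs}(X)$, the finite measures $fm_n$ converge weakly to $fm_\infty$. By
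\eqref{eq:rho} and Lemma \ref{lem:cc}(a), $\m_n(f)=(fm_n)(\rho_n)\to\m_\infty(f)$. So the
probability measures $\m_n$ converge weakly. Also $\m_n\le m_n/z_n$ and $\inf_nz_n>0$. Thus
\eqref{eq:dom} holds for $\nu_n=\m_n$, and Proposition \ref{prop:dom} gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:any}}\label{sec:any}
We show that the law of the path depends continuously on the starting point, uniformly in $n$.
Put $b=|K|+1$. For arbitrary paths $\omega,\omega':[0,\infty)\to X$ let
\[
D(\omega,\omega')=\sup_{t\ge0}e^{-bt}\bigl(1\wedge d(\omega_t,\omega'_t)\bigr).
\]
On $\Omega$ this is a complete metric that induces the given topology. Let $\mathcal F$ be the
set of functions $F:\Omega\to[0,1]$ that are $1$-Lipschitz for $D$. Then
$\sup_{F\in\mathcal F}|P(F)-Q(F)|$ is a complete metric for weak convergence on
$\mathcal P(\Omega)$ \cite[Theorem 11.3.3 and Corollary 11.5.5]{D02}.

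\begin{lem}\label{lem:start}
Let $Y\subset X$ be an RCD$(K,\infty)$ space. Then $\PP^x$ exists for every $x\in Y$, and
\begin{equation}\label{eq:holder}
|\EE^xF-\EE^yF|\le2\sqrt{d(x,y)}\qquad(x,y\in Y,\ F\in\mathcal F).
\end{equation}
\end{lem}
\begin{proof}
Suppose first that $\PP^x$ and $\PP^y$ exist. Extend $F$ to all paths by the formula
$1\wedge\inf_{\omega'\in\Omega}(F(\omega')+D(\cdot,\omega'))$, which is still $1$-Lipschitz.
Fix $\ell\ge1$, and put $t_i=i/\ell$ and $k=\ell^2$. Let $F_k(x_0,\dots,x_k)$ be the value of $F$
at the step path that equals $x_i$ on $[t_i,t_{i+1})$ for $i<k$, and $x_k$ on $[t_k,\infty)$.
For $j<k$ put
\[
F_j(x_0,\dots,x_j)=\int F_{j+1}(x_0,\dots,x_j,x')\,p_{1/\ell}(x_j,dx').
\]
Fix $\delta>0$ and write $r_i=e^{-bt_i}d(x_i,y_i)$. We claim that
\begin{equation}\label{eq:claim}
|F_j(x_0,\dots,x_j)-F_j(y_0,\dots,y_j)|\le\delta+r_j/\delta
\quad\text{if }r_i\le\delta\text{ for all }i<j.
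\end{equation}
This is trivial if $r_j>\delta$, so let $r_j\le\delta$. For $j=k$ the left side is at most
$\max_ir_i\le\delta$. For $j<k$, assume the claim for $j+1$. It applies to every pair
$(x_{j+1},y_{j+1})$. Integrate it against a $W_1$-optimal coupling of $p_{1/\ell}(x_j,\cdot)$ and
$p_{1/\ell}(y_j,\cdot)$. By (P2) the integral of $r_{j+1}$ is at most $r_j$, which proves
\eqref{eq:claim}.

For $j=0$ we get $|F_0(x)-F_0(y)|\le\delta+d(x,y)/\delta$. The step approximations of a
continuous path converge to it in $D$, so $F_0(x)\to\EE^xF$ and $F_0(y)\to\EE^yF$ as
$\ell\to\infty$. Minimizing over $\delta$ gives \eqref{eq:holder}.

Now let $x$ be arbitrary. Choose $x^i\to x$ such that $\PP^{x^i}$ exists. By \eqref{eq:holder}
these laws form a Cauchy sequence, so they converge. The functions \eqref{eq:iter} are
continuous by (P3). Hence the limit has the finite-dimensional distributions of the Markov
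process started at $x$, and it is $\PP^x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Fix $F\in\mathcal F$ and put $u_n(x)=\EE^x_nF$. By Lemma \ref{lem:start} these functions have a
common modulus of continuity. Let $\phi=(r-d(x,\cdot))^+$ with $x\in X_\infty$. After discarding
finitely many $n$, the laws $\phi m_n/m_n(\phi)$ satisfy \eqref{eq:dom}. So Proposition
\ref{prop:dom} gives $m_n(\phi u_n)\to m_\infty(\phi u_\infty)$. By Lemma \ref{lem:cc}(b),
$u_n\to u_\infty$ continuously. By Lemma \ref{lem:cc}(a),
$\EE_n^{\nu_n}F=\nu_n(u_n)\to\EE_\infty^{\nu_\infty}F$.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}
By (P4), the measures $p^\infty_t(x,\cdot)$, $x\in X_\infty$, all have the same null sets. By
invariance these are the null sets of $m_\infty$.

\medskip\noindent{\it Step 1: the kernels converge.}
We may assume $\e>0$. Let $\mu_n$ be the law of $\omega_\e$ under $\PP_n^{\nu_n}$. Then
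$\mu_n\to\mu_\infty$ and $\supp[\mu_\infty]=X_\infty$. For $f\in\Lip_b(X)$ and
$\phi\in C_{bs}(X)$,
\[
\mu_n(\phi\,P^n_1f)=\EE_n^{\nu_n}[\phi(\omega_\e)f(\omega_{\e+1})]\to\mu_\infty(\phi\,P^\infty_1f).
\]
By (P2) and Lemma \ref{lem:cc}(b), $P^n_1f\to P_1^\infty f$ continuously. In particular
$q_n:=p^n_1(\x_n,\cdot)$ converges weakly to $q_\infty$. This step applies equally to any
subsequence.

\medskip\noindent{\it Step 2: compactness.}
Let $g=(1-d(\x_\infty,\cdot))^+$, and discard finitely many $n$ so that $g(\x_n)>0$. Multiply the
measures by constants so that $m_n(g)=1$ for all $n\in\EN$. We show that then $m_n\to m_\infty$.

Put $h_n=P^n_1g$ and $\lambda_n=h_nm_n\in\mathcal P(X_n)$. By (P1) and (P4),
\[
\lambda_n(A)=\int g(y)\,p^n_1(y,A)\,m_n(dy)\le C\,q_n(A)^{1/2}
\]
for all Borel $A$, with $C$ independent of $n$. So $(\lambda_n)$ is tight, and any subsequence
has a further subsequence along which $\lambda_n\to\lambda$ weakly. The limit is carried by
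$X_\infty$, because $q_n\{d(\cdot,X_\infty)\ge\delta\}\to0$ for each $\delta>0$.

By (P4) again, $h_n\ge e^{-\kappa d(\x_n,\cdot)^2}h_n(\x_n)^2$, and
$h_n(\x_n)\to h_\infty(\x_\infty)>0$. So $m':=\lambda/h_\infty$ is finite on bounded sets, and
$f/h_n\to f/h_\infty$ continuously for $f\in C_{bs}(X)$. By Lemma \ref{lem:cc}(a), along the
subsequence,
\[
m_n(fu_n)=\lambda_n(fu_n/h_n)\to m'(fu_\infty)\quad\text{whenever $u_n\to u_\infty$ continuously.}
\]
Taking $u_n=1$ gives $m_n\to m'$ and $m'(g)=1$. Taking $u_n=P^n_1f'$ and using (P1) gives
$m'(fP_1^\infty f')=m'(f'P^\infty_1f)$ for $f,f'\in\Lip_{bs}(X)$. Thus
$m'(dx)\,p_1^\infty(x,dy)$ is symmetric.

\medskip\noindent{\it Step 3: identification.}
Let $\sigma=m'+m_\infty$, $m'=\psi\sigma$ and $\pi=\sigma(dx)\,p^\infty_1(x,dy)$. Both $\pi$ and
$\psi(x)\pi$ are symmetric, so $\psi(x)=\psi(y)$ for $\pi$-a.e.\ $(x,y)$. Therefore, for
$\sigma$-a.e.\ $x$, we have $\psi=\psi(x)$ $m_\infty$-a.e. So $\psi$ is $\sigma$-a.e.\ constant.
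Since $m'(g)=m_\infty(g)=1$, it follows that $m'=m_\infty$. The limit does not depend on the
subsequence, so $m_n\to m_\infty$. \qed

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
We may assume that all masses are finite, so that {\bf(N)} holds. By Theorems \ref{thm:main} and
\ref{thm:any}, the only missing implication is (iii)$_{\ge\e}\Rightarrow$ (i). Theorem
\ref{thm:conv} gives $c_nm_n\to m_\infty$. It suffices to prove
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\sup_n\m_n\bigl(X\setminus B_R(\x_n)\bigr)=0.
\end{equation}
Indeed, no mass then escapes, so $c_nm_n(X_n)\to m_\infty(X_\infty)$ and hence $c_n\to1$.

For bounded diameters \eqref{eq:tail} is trivial. Let $K>0$. Theorem \ref{thm:GMS}, applied to
$c_nm_n$, shows that $L=\sup_n\int d(\x_n,y)\,p^n_1(\x_n,dy)$ is finite. For
$f=R\wedge d(\x_n,\cdot)$, the function $P^n_kf$ is $e^{-Kk}$-Lipschitz by (P2). Hence
$|P^n_{k+1}f(\x_n)-P^n_kf(\x_n)|\le Le^{-Kk}$. By invariance and dominated convergence,
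\[
\m_n(f)=\lim_{k\to\infty}\m_n(P^n_kf)=\lim_{k\to\infty}P^n_kf(\x_n)\le\frac{L}{1-e^{-K}} .
\]
Markov's inequality gives \eqref{eq:tail}.

Finally, let the spaces be RCD$^*(K,N)$ with uniformly bounded diameters, and let
$m_n\to m_\infty$. The Bishop--Gromov inequality \cite[Proposition 3.6]{EKS15} gives
$\m_n(B_r(x))\ge v(r)>0$ for all $n$ and $x\in X_n$. By tightness there is a compact set $H$ with
$\m_n(X\setminus H)<v(r)$ for all $n$. So every $X_n$ lies within distance $r$ of $H$. Since $r$
is arbitrary, the closure of $\bigcup_nX_n$ is compact, and we may take it as $X$. \qed

\end{document}
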